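# Prouhet's partition problem and the order of vanishing of Littlewood polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byrnes asked for the least length of a polynomial with all coefficients ±1 that is divisible by $(z-1)^m$. Equivalently, how long must an interval of integers be if it splits into two sets with equal sums of $j$-th powers for all $j<m$? The known constructions, starting with Prouhet's of 1851, have length exponential in $m$. We prove that the answer is
$$\exp\Big((1+o(1))\sqrt{\tfrac12\, m\log m}\Big),$$
and that the same holds for any fixed number of parts. More precisely, we determine the largest attainable order for every individual length $N$, up to a factor $1+O(\log\log N/\log N)$. The proof adapts the random partition method that Lovett, Rao and Vardy used for large sets of designs.

## 1. Introduction

Write $[N]=\{0,1,\dots,N-1\}$. A partition $[N]=A_1\cup\dots\cup A_\ell$ has *order $m$* if
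$$\sum_{x\in A_1}x^j=\dots=\sum_{x\in A_\ell}x^j\qquad(0\le j<m).$$
With $P_i(z)=\sum_{x\in A_i}z^x$, this says that $(z-1)^m$ divides every difference $P_i-P_{i'}$. For a multiple $N$ of $\ell$, let $m_\ell(N)$ be the largest order of a partition of $[N]$ into $\ell$ parts. Put
$$N_\ell(m)=\min\{N: m_\ell(N)\ge m\},\qquad M_\ell(n)=\max_{N\le n,\ \ell\mid N}m_\ell(N).$$

For $\ell=2$, the difference $P_1-P_2$ is a *Littlewood polynomial*, that is, all its coefficients are $\pm1$. So $M_2(n)$ is the largest multiplicity of the zero at $1$ of a Littlewood polynomial of degree less than $n$. In coding theory the coefficient sequence is called a spectral-null word of order $m$ [RSV].

### Previous results

Prouhet [Pr] showed that $N_\ell(m)\le \ell^m$. Byrnes asked for $N_2(m)$, and in particular whether it equals $2^m$. Boyd [B1, B2] showed that it does for $m\le5$, but that $N_2(6)=48$ and $N_2(7)=96$. Berend and Golan [BG] found $N_2(8)=144$. Buhler, Golan, Pratt and Wagon [BGPW] found $N_2(9)=192$. Their paper also contains Stong's example showing $m_2(2^{51})\ge52$.

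Since $N_2(m+m')\le N_2(m)N_2(m')$, the value $192$ gives $N_2(m)=O(1.794^m)$. All previous constructions known to me have exponential length, and so give only $M_2(n)\ge c\log n$.

In the other direction, Boyd [B1] proved $N_2(m)\ge \exp((1+o(1))\sqrt m)$ by taking norms at roots of unity. His argument gives $M_2(n)=O(\log^2n/\log\log n)$.

Roth, Siegel and Vardy [RSV] showed that for $\ell=2$ the length must be divisible by a power of $2$ exceeding $m$. Freiman and Litsyn [FL] proved a local limit theorem showing that this condition suffices when $m$ is fixed and $N\to\infty$.

### New results

Let $\varphi$ be Euler's function and $\Lambda$ von Mangoldt's function. For $\ell\mid N$ define
$$\alpha_\ell(N)=\min_{p\mid \ell}\big(p^{\operatorname{ord}_p(N/\ell)+1}-1\big),\qquad
\kappa(N)=\min_{\substack{q\text{ a prime power}\\ q\nmid N}}\frac{\varphi(q)}{\Lambda(q)},$$
$$\beta_\ell(N)=\min\{\alpha_\ell(N),\ \kappa(N)\log N\}.$$
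Throughout, $p$ denotes a prime.

**Theorem 1.** *There is an absolute constant $C$ such that, for every $\ell\ge2$ and every multiple $N\ge3$ of $\ell$,*
$$\Big(1-C\,\frac{\log \ell\,\log\log N}{\log N}\Big)\beta_\ell(N)\ \le\ m_\ell(N)\ \le\ \beta_\ell(N).$$

The upper bound is a routine extension of the arguments in [RSV] and [B1]. The new result is the lower bound. It shows that these two obstructions are asymptotically the only ones, at every length.

**Corollary 2.** *Fix $\ell\ge2$.*

1. *We have $\ \log N_\ell(m)\sim\sqrt{\tfrac12 m\log m}\ $ and $\ M_\ell(n)\sim \log^2 n/\log\log n$.*
2. *We have $m_2(2^k)=\frac{2\log 2}{\log 3}\,k+O(\log k)$. The constant is $1.2618\ldots$, whereas Prouhet's partition has order $k$.*
3. *The estimate $M_\ell(n)=\log^2n/\log\log n+O_{\ell,\delta}((\log n)^{3/2+\delta})$ holds for every $\delta>0$ if and only if the Riemann hypothesis holds.*

The lower bound in Theorem 1 comes from the following counting statement.

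**Theorem 3.** *Let $\ell\ge2$, let $N$ be a multiple of $\ell$ exceeding a suitable absolute constant, and put $\lambda=\log N$. Let*
$$100\,\frac{\log\ell\,\log\lambda}{\lambda}\le\varepsilon\le\frac12. \tag{1}$$
*Suppose the positive integer $m$ satisfies one of the conditions*

* (a) $m<(1-\varepsilon)\beta_\ell(N)$;
* (b) $m\le\alpha_\ell(N)$ *and* $m<(1-\varepsilon)\log_2N$.

*Then $[N]$ has a partition of order $m$ into $\ell$ parts. The number of such ordered partitions is at least $\ell^N\exp(-2\ell^2\lambda^{52}N^{1-\varepsilon})$.*

For fixed $\ell$, case (b) shows that the divisibility condition $m\le\alpha_\ell(N)$ is sufficient as soon as $N\ge2^m m^{O(1)}$.

### Method

Lovett, Rao and Vardy [LRV], building on Kuperberg, Lovett and Peled [KLP], colour a set at random. They use Fourier inversion on a lattice to show that, with positive probability, the vector sum of every colour class equals its expectation exactly. Peled, Sen and Zeitouni [PSZ] used ideas from [KLP] for double roots of Littlewood polynomials.

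The theorem of [LRV] needs a transitive symmetry group, which we do not have. It also needs the relations among the constraint vectors to be spanned by short integer vectors. Here the relations are the multiples of $(z-1)^m$. Every integer multiple with $\ell_1$-norm below $2^m$ vanishes at $-1$, so the short relations do not span, and a direct application would again need exponential length.

We make three changes.

* We impose more constraints. We prescribe each $P_i$ modulo a multiple $G$ of $(z-1)^m$ that has small coefficients (Section 3).
* We replace symmetry by an averaging over arithmetic progressions (Section 4).
* We bias the colouring, because the uniform colouring need not have an integral expectation modulo $G$. A small bias that restores integrality is found by rounding successively in cyclotomic fields (Sections 5 and 6).

**Notation.** Put $U(z)=\sum_{x\in[N]}z^x$. For a polynomial $P$, $\|P\|_1$ and $\|P\|_\infty$ are norms of its coefficient vector. For real $t$, $\|t\|$ is the distance to the nearest integer and $e(t)=\exp(2\pi\sqrt{-1}\,t)$. The $q$-th cyclotomic polynomial is $\Phi_q$. In Sections 3–6, $\lambda=\log N$, the integer $N$ exceeds a sufficiently large absolute constant, and implied constants are absolute.

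## 2. The upper bound

Consider a partition of order $m\ge1$.

For $1\le j\le m$, the number $\binom Nj=\sum_{x\in[N]}\binom{x}{j-1}$ is a sum of $\ell$ equal integers, so it is divisible by $\ell$. Let $p\mid\ell$, and put $s=\operatorname{ord}_p\ell$, $v=\operatorname{ord}_pN$ and $u=p^{v-s+1}$. Then
$$\binom Nu=\frac Nu\prod_{t=1}^{u-1}\frac{N-t}{t}$$
has $p$-adic valuation $s-1$. Hence $m<u$. This proves $m\le\alpha_\ell(N)$.

Now let $q=p^a$ with $q\nmid N$, and let $\zeta$ be a primitive $q$-th root of unity. The norm of $\zeta-1$ from $\mathbb Q(\zeta)$ to $\mathbb Q$ is $\pm p$. If all the $P_i(\zeta)$ were equal, we would have $\ell(\zeta-1)P_1(\zeta)=\zeta^N-1\neq0$. Taking norms would give $\ell^{\varphi(q)}p\le2^{\varphi(q)}$, which is false.

So some $(P_i-P_{i'})(\zeta)$ is a nonzero multiple of $(\zeta-1)^m$ in $\mathbb Z[\zeta]$. All its conjugates have modulus at most $N$. Therefore $p^m\le N^{\varphi(q)}$, which proves $m\le\kappa(N)\log N$. ∎

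By the prime number theorem, some prime below $1.5\lambda$ does not divide $N$ when $N$ is large. Hence
$$\kappa(N)\lambda\le 2\lambda^2/\log\lambda. \tag{2}$$

## 3. An auxiliary modulus

The next lemma follows the work of Atkinson [At] and Odlyzko [Od] on the Erdős–Szekeres product problem. We include a proof because we need control of the degree.

**Lemma 4.** *There is a polynomial $G$, a product of factors $z^k-1$ with $1\le k\le\lambda^2$, that vanishes at $1$ to order at least $\lambda^2$ and satisfies*
$$d:=\deg G\le\lambda^4,\qquad \|G\|_1\le N^{1/4}.$$

*Proof.* Let $K=\lceil\lambda^{3/2}\rceil$. For $1\le k<K$, independently round $\sqrt K(1-k/K)$ up or down to an integer $a_k\ge0$, preserving the mean.

By Hoeffding's inequality, for fixed $t$ the sum $\sum_k(a_k-\mathbb Ea_k)\cos kt$ exceeds $2\sqrt{K\log K}$ in modulus with probability at most $2K^{-8}$. Its derivative in $t$ is at most $K^2/2$ in modulus. A union bound over $K^2$ equally spaced points therefore gives a choice of the $a_k$ for which this sum has modulus at most $3\sqrt{K\log K}$ for all $t$.

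Put $A=4\sqrt{K\log K}$. The Fejér kernel $1+2\sum_k(1-k/K)\cos kt$ is nonnegative, so
$$\sum_k a_k\cos kt\ge-A\quad\text{for all }t.$$
Also $\sum_ka_k\ge\frac12\sqrt K(K-1)-A\ge\lambda^2$. Let $G=\prod_k(z^k-1)^{a_k}$. Its degree satisfies $d\le K^2(\sqrt K+1)\le\lambda^4$.

The function $h(z)=\operatorname{Re}\sum_ka_kz^k$ is harmonic, is at least $-A$ on the unit disc, and vanishes at $0$. Harnack's inequality for $h+A$ gives $h(z)\ge-2A|z|$. So for $|z|<1$,
$$\log|G(z)|=-\sum_{n\ge1}\frac{h(z^n)}n\le 2A\log\frac1{1-|z|}.$$
Cauchy's estimate on the circle $|z|=d/(d+1)$ now gives
$$\|G\|_1\le3(d+1)^{2A+1}=\exp\big(O(\lambda^{3/4}\log^{3/2}\lambda)\big)\le N^{1/4}.\qquad∎$$

Fix this $G$ from now on, and write
$$G=\sum_{k=0}^d g_kz^k=\prod_{q\le\lambda^2}\Phi_q^{\,n_q}.$$
For $P\in\mathbb R[z]$, let $\overline P\in\mathbb R^d$ be the coefficient vector of the remainder of $P$ modulo $G$. Since $G$ is monic with integer coefficients, $\overline P\in\mathbb Z^d$ whenever $P\in\mathbb Z[z]$.

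Put $v_x=\overline{z^x}$. For $\theta\in\mathbb R^d$ and integers $x\ge0$, write $\theta(x)=\langle\theta,v_x\rangle$. Then $\theta(0),\dots,\theta(d-1)$ are the coordinates of $\theta$, and
$$\sum_{k=0}^d g_k\,\theta(x+k)=0\qquad(x\ge0). \tag{3}$$

We need a crude bound on $v_x$. List the roots of $G$ with multiplicity as $\zeta_1,\dots,\zeta_d$. Newton's interpolation formula expresses the remainder of $z^x$ as
$$\sum_{k<d}h_{x-k}(\zeta_1,\dots,\zeta_{k+1})\prod_{i\le k}(z-\zeta_i).$$
Here $h_{x-k}$ is the complete homogeneous symmetric polynomial, which has $\binom xk$ monomials. All the roots have modulus $1$, so
$$\|v_x\|_1\le\sum_{k<d}\binom xk2^k\le(2N)^d\le\exp(2\lambda^5)\qquad(x\in[N]). \tag{4}$$

## 4. Rounding a fractional partition exactly

The first step is a version of the local correctability lemma of [KLP]. As there, short relations come from the pigeonhole principle.

**Lemma 5.** *Let $\nu(t)$ be either $|t|$ or $\|t\|$. For every $\theta\in\mathbb R^d$ and $x\in[N]$,*
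$$\nu(\theta(x))\le\frac{\lambda^{21}}N\sum_{y\in[N]}\nu(\theta(y)).$$

*Proof.* Put $s=\lfloor\lambda^{10}\rfloor$ and $L=\lfloor N/(3s)\rfloor$, and let $1\le h\le L$. By (4), the subset sums of $v_0,v_h,\dots,v_{sh}$ take at most
$$\big(2(s+1)\exp(2\lambda^5)+1\big)^d\le\exp(3\lambda^9)<2^{s+1}$$
values. Two of them coincide. So $G$ divides a nonzero polynomial $\sum_{j=0}^sc_jz^{jh}$ with all $c_j\in\{0,\pm1\}$.

Since $G(0)\neq0$, shifting the exponents preserves divisibility by $G$. If $x<N/2$, shift so that the lowest term is $\pm z^x$, and put $\sigma=1$. Otherwise shift so that the highest term is $\pm z^x$, and put $\sigma=-1$. In both cases $x+\sigma jh\in[N]$ for $1\le j\le s$, and $v_x$ is a signed sum of some of the vectors $v_{x+\sigma jh}$. Hence
$$\nu(\theta(x))\le\sum_{j=1}^s\nu(\theta(x+\sigma jh)).$$
Sum over $h$. For each fixed $j$ the points $x+\sigma jh$ are distinct, so $L\,\nu(\theta(x))\le s\sum_{y\in[N]}\nu(\theta(y))$. Finally, $s/L\le\lambda^{21}/N$. ∎

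The next proposition is our counterpart of the main theorem of [LRV].

**Proposition 6.** *Let $2\le\ell\le N^{1/20}$. Let $F_i=\sum_{x\in[N]}\pi_i(x)z^x$, for $1\le i\le\ell$, be real polynomials with*
$$\sum_iF_i=U,\qquad \pi_i(x)\ge\frac1{2\ell},\qquad \overline{F_i}\in\mathbb Z^d.$$
*Independently for each $x\in[N]$, put $x$ into $A_i$ with probability $\pi_i(x)$. Then*
$$\Pr\big[P_i\equiv F_i \ (\mathrm{mod}\ G)\text{ for all }i\big]\ge\exp(-\ell\lambda^{10}).$$

*Proof.* The congruence for $i=\ell$ follows from the others. Let $\tau(x)$ be the index of the part containing $x$. Let $\Theta=(\theta_1,\dots,\theta_{\ell-1})$ range over the cube $\Omega=[-\frac12,\frac12]^{(\ell-1)d}$, and put $\theta_\ell=0$. Define $Y_x=\theta_{\tau(x)}(x)$. Then
$$\sum_{i<\ell}\langle\theta_i,\overline{P_i}-\overline{F_i}\rangle=\sum_{x\in[N]}(Y_x-\mathbb EY_x).$$
The vectors $\overline{P_i}-\overline{F_i}$ are integral. By Fourier inversion, the probability in question equals
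$$\int_\Omega\operatorname{Re}\chi(\Theta)\,d\Theta,\qquad\text{where}\quad\chi(\Theta)=\prod_{x\in[N]}\mathbb E\,e(Y_x-\mathbb EY_x).$$
Put $\delta=N^{-2/5}$. Let $\mathfrak M$ be the set of $\Theta\in\Omega$ such that $\|\theta_i(x)\|\le\delta$ for all $i$ and all $x\in[N]$.

*Outside $\mathfrak M$.* For some $i<\ell$ and some $x$ we have $\|\theta_i(x)\|>\delta$. Lemma 5 and the Cauchy–Schwarz inequality give
$$\sum_{y\in[N]}\|\theta_i(y)\|^2\ge N\delta^2\lambda^{-42}=N^{1/5}\lambda^{-42}.$$
Since $1-\cos2\pi t\ge8\|t\|^2$, we have
$$|\mathbb E\,e(Y_y)|^2\le1-2\pi_i(y)\pi_\ell(y)\big(1-\cos 2\pi\theta_i(y)\big)\le1-\frac{4\|\theta_i(y)\|^2}{\ell^2}.$$
Multiplying over $y$ and using $\ell^2\le N^{1/10}$ gives $|\chi(\Theta)|\le\exp(-N^{1/10}\lambda^{-42})$.

*On $\mathfrak M$.* For $x\in[N]$, let $r_i(x)\in[-\delta,\delta]$ be congruent to $\theta_i(x)$ modulo $1$. For $0\le x<N-d$, equation (3) shows that $\sum_kg_kr_i(x+k)$ is an integer. Its modulus is at most $N^{1/4}\delta<1$, so it is zero.

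Thus $r_i$ and $\theta_i$ satisfy the same recurrence on $[N]$. They agree for $x<d$, because those values of $\theta_i$ lie in $[-\frac12,\frac12]$. So they agree on all of $[N]$, and $|Y_x|\le\delta$.

Each factor of $\chi$ therefore has real part at least $\frac12$. Its imaginary part is $O(\delta^3)$, because $Y_x-\mathbb EY_x$ has mean zero. So $\chi(\Theta)$ has argument $O(N\delta^3)=O(N^{-1/5})$. In particular, $\operatorname{Re}\chi\ge0$ on $\mathfrak M$.

*Near the origin.* Suppose all coordinates of $\Theta$ have modulus at most $\exp(-3\lambda^5)$. By (4), $|\theta_i(x)|\le\exp(-\lambda^5)$ for all $i$ and all $x\in[N]$. So $\Theta\in\mathfrak M$ and $\operatorname{Re}\chi(\Theta)\ge\frac12$. This region has volume at least $\exp(-3\ell\lambda^9)$.

Combining the three estimates, and using $\ell\le N^{1/20}$, the probability is at least
$$\tfrac12\exp(-3\ell\lambda^9)-\exp(-N^{1/10}\lambda^{-42})\ge\exp(-\ell\lambda^{10}).\qquad∎$$

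## 5. Residue classes with small real representatives

Let $\mathcal D=z\frac{d}{dz}$, so that $\mathcal D^jz^x=x^jz^x$.

**Lemma 7.** *Let $R\in\mathbb R[z]$ and $\eta>0$. Suppose that*
$$|\mathcal D^jR(\zeta)|\le\eta\,(N\lambda^{-30})^{j+1}$$
*for every root $\zeta$ of $G$ and every $j\ge0$ less than its multiplicity. Then there is $f\in\mathbb R[z]$ with $\deg f<N$, $\|f\|_\infty\le\eta$ and $f\equiv R\pmod G$.*

*Proof.* The set $\{\overline f:\deg f<N,\ \|f\|_\infty\le\eta\}$ is compact and convex. The maximum of $\langle\theta,\cdot\rangle$ on it is $\eta S$, where $S=\sum_{x\in[N]}|\theta(x)|$. By the separation theorem, it suffices to prove that $\langle\theta,\overline R\rangle\le\eta S$ for every $\theta\in\mathbb R^d$.

By (3), we can write $\theta(x)=\sum_\zeta h_\zeta(x)\zeta^x$ for all $x\ge0$. The sum is over the distinct roots of $G$, and $h_\zeta(t)=\sum_jc_{\zeta,j}t^j$ is a complex polynomial of degree less than the multiplicity of $\zeta$. Therefore
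$$\langle\theta,\overline R\rangle=\sum_{\zeta,j}c_{\zeta,j}\,\mathcal D^jR(\zeta), \tag{5}$$
which is a sum of $d$ terms.

Let $A$ be the maximum of $|h_\zeta(t)|$ over all roots $\zeta$ and all real $t\in[0,N]$. Say it is attained at $\zeta=\xi$ and $t=t_0$. Markov's inequality states that $\max|h'|\le(2d^2/N)\max|h|$ on $[0,N]$ for polynomials $h$ of degree at most $d$. Applying it repeatedly gives
$$\max_{[0,N]}|h_\zeta'|\le\frac{2\lambda^8A}N,\qquad|c_{\zeta,j}|\le\Big(\frac{2\lambda^8}N\Big)^jA. \tag{6}$$

Choose a set $I\subset[N]$ of $L=\lfloor\sqrt N\rfloor$ consecutive integers, all within distance $L$ of $t_0$. For $\zeta\ne\xi$, the root of unity $\zeta/\xi$ has order at most $\lambda^4$, so $|\sum_{x\in I}(\zeta/\xi)^x|\le\lambda^4$. Replacing each $h_\zeta(x)$ by $h_\zeta(t_0)$ and using (6), we obtain
$$\Big|\frac1L\sum_{x\in I}\theta(x)\xi^{-x}-h_\xi(t_0)\Big|\le dA\Big(\frac{\lambda^4}L+\frac{2\lambda^8L}N\Big)\le\frac A2.$$
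Together with Lemma 5, this gives $A\le2\max_{x\in[N]}|\theta(x)|\le2\lambda^{21}S/N$.

By (6) and the hypothesis, each term of (5) has modulus at most $2\lambda^{-9}\eta S$. There are at most $\lambda^4$ terms, so the sum is at most $\eta S$. ∎

## 6. Choosing the residue class

In this section we assume the hypotheses of Theorem 3 and put $\mu=(1-\varepsilon)\lambda\ge\lambda/2$. We have $\Lambda(q)/\varphi(q)\le\log2$ for all $q$, so $\kappa(N)\ge1/\log2$. Using (2), in both cases (a) and (b) we get
$$m\le\alpha_\ell(N),\qquad m<\kappa(N)\mu,\qquad m\le2\lambda^2/\log\lambda. \tag{7}$$

**Proposition 8.** *There is $R\in\mathbb Z[z]$ such that $(z-1)^m\mid R$, $R\equiv U\pmod\ell$, and*
$$|\mathcal D^jR(\zeta)|\le\ell\,(\lambda^{22}N^{1-\varepsilon})^{j+1} \tag{8}$$
*for every root $\zeta$ of $G$ and every $j\ge0$ less than its multiplicity.*

Some of these derivatives will be made to vanish. The others will be reduced one at a time.

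Put $b_1=m$. For $2\le q\le\lambda^2$ put
$$b_q=\min\Big\{n_q,\ \Big\lfloor\frac{m\Lambda(q)}{\mu\,\varphi(q)}\Big\rfloor\Big\},\qquad\text{and let}\quad Q=\prod_{q\le\lambda^2}\Phi_q^{\,b_q}.$$
Then $(z-1)^m\mid Q\mid G$. By (7), if $q\ge2$ and $b_q>0$, then $q$ is a prime power dividing $N$. We also have
$$b_q\le\frac{2m}\lambda\quad(q\ge2),\qquad d_p:=\sum_{a\ge1,\ p^a\le\lambda^2}b_{p^a}\varphi(p^a)\le\frac{4m\log\lambda}\lambda. \tag{9}$$
In case (b), $b_q=0$ for all $q\ge2$.

### 6.1 The congruence modulo $\ell$

**Lemma 9.** *There is $R_0\in\mathbb Z[z]$ with $Q\mid R_0$ and $R_0\equiv U\pmod\ell$.*

*Proof.* We show that the remainder of $U$ on division by the monic polynomial $Q$ is divisible by $\ell$. Subtracting that remainder from $U$ then gives $R_0$. It is enough to prove that $Q\mid U$ in $(\mathbb Z/p^s\mathbb Z)[z]$ for each $p\mid\ell$, where $s=\operatorname{ord}_p\ell$.

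Write $N=p^vN'$ with $p\nmid N'$, and put $u=p^{v-s+1}$. Then $u>\alpha_\ell(N)$. We have
$$U=\sum_{j\ge1}\binom{p^v}j\frac{(z^{N'}-1)^j}{z-1}.$$
For $1\le j<u$ the binomial coefficient is divisible by $p^s$, since $p^v\mid j\binom{p^v}j$ and $\operatorname{ord}_pj\le v-s$. So, modulo $p^s$, the polynomial $U$ is a multiple of
$$(z-1)^{u-1}\prod_{r\mid N',\ r>1}\Phi_r^{\,u}. \tag{10}$$

Write $Q=(z-1)^mEE'$, where $E=\prod_{a\ge1}\Phi_{p^a}^{\,b_{p^a}}$. Every nontrivial factor $\Phi_q^{b_q}$ of $E'$ has $1<q\mid N'$ and $b_q\le m<u$. So $E'$ divides the product over $r$ in (10).

Next, $E\equiv(z-1)^{d_p}\pmod p$. Hence $((z-1)^{d_p}-E)^s\equiv0\pmod{p^s}$. Expanding this power shows that $E$ divides $(z-1)^{sd_p}$ modulo $p^s$.

It remains to check that $m+sd_p\le u-1$. In case (b) this holds because $d_p=0$. In case (a), we use (9), (1) and $s\le\log_2\ell$ to get
$$m+sd_p\le(1+\varepsilon)m\le\alpha_\ell(N)\le u-1.\qquad∎$$

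### 6.2 Norm estimates

Let $\zeta$ be a primitive $q$-th root of unity. For nonzero $\gamma\in\mathbb Z[\zeta]$ put
$$H_q(\gamma)=|\operatorname{Norm}_{\mathbb Q(\zeta)/\mathbb Q}\gamma|^{1/\varphi(q)}.$$
This quantity is multiplicative and at least $1$.

**Lemma 10.** *For $y,\gamma\in\mathbb Z[\zeta]$ with $\gamma\ne0$, there is $\omega\in\mathbb Z[\zeta]$ such that all conjugates of $y-\gamma\omega$ have modulus at most $q^2H_q(\gamma)$.*

*Proof.* Put $n=\varphi(q)$ and $H=H_q(\gamma)$. The ideal $(\gamma)$ has index $H^n$. There are more than $H^n$ elements $\sum_{k<n}a_k\zeta^k$ with integers $0\le a_k\le H$, so two of them are congruent modulo $\gamma$. Their difference is a nonzero multiple $\gamma'$ of $\gamma$ whose conjugates have modulus at most $nH$.

Write $y/\gamma'$ in the basis $1,\zeta,\dots,\zeta^{n-1}$, and round its coordinates to nearest integers to get $\omega'\in\mathbb Z[\zeta]$. All conjugates of $y-\gamma'\omega'$ have modulus at most $nH\cdot n/2$. Take $\omega=\gamma'\omega'/\gamma$. ∎

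For $r\ne q$ put $w(r,q)=\log H_q(\Phi_r(\zeta))\ge0$. We use the classical formula for resultants of cyclotomic polynomials [Ap]. For $r>q\ge1$, it says that $|\operatorname{Res}(\Phi_r,\Phi_q)|$ equals $p^{\varphi(q)}$ if $r/q$ is a power of a prime $p$, and equals $1$ otherwise. Thus, for integers $n\ge2$,
$$w(qn,q)=\Lambda(n),\qquad w(q/n,q)=\Lambda(n)\frac{\varphi(q/n)}{\varphi(q)}\le\frac{\Lambda(n)}{\varphi(n)}\quad\text{if }n\mid q, \tag{11}$$
and $w(r,q)=0$ in all other cases.

**Lemma 11.** *Let $q\le\lambda^2$ and $b_q\le j<n_q$. Then, with sums over $r\le\lambda^2$, $r\ne q$,*
$$\sum_r\frac qr\,w(r,q)\le8\log\lambda,\qquad\sum_rb_r\,w(r,q)\le(j+1)(\mu+4\log\lambda).$$

*Proof.* For prime powers $n$ we have $n/\varphi(n)\le2$. By (11) and Mertens' estimate, the first sum is at most
$$\sum_{n\le\lambda^2}\frac{\Lambda(n)}n+2\sum_{n\mid q}\Lambda(n)=2\log\lambda+O(1)+2\log q\le8\log\lambda.$$

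In the second sum, only $r=1$ and prime powers $r$ can contribute. There are three cases.

*Case 1: $q=p^a$ with $a\ge1$.* Only $r=1$ and powers of $p$ contribute, and for these $w(r,q)\le\varphi(r)\log p/\varphi(q)$. By (9), the sum is at most
$$\frac{\log p}{\varphi(q)}(m+d_p)\le\frac{m\Lambda(q)}{\varphi(q)}\Big(1+\frac{4\log\lambda}\lambda\Big).$$
Since $b_q<n_q$, the definition of $b_q$ gives $m\Lambda(q)/\varphi(q)<(b_q+1)\mu\le(j+1)\mu$. The bound follows because $\mu\le\lambda$.

*Case 2: $q$ has at least two distinct prime factors.* A nonzero term requires $q=rn$, where $r$ and $n$ are powers of different primes. There are at most two such $r$, and each has $w(r,q)\le\log2$. By (9) and (7), the sum is at most $4m/\lambda\le8\lambda/\log\lambda\le\mu$.

*Case 3: $q=1$.* Here $j\ge b_1=m$, and the sum is at most
$$\frac m\mu\sum_{r\le\lambda^2}\frac{\Lambda(r)^2}{\varphi(r)}=O\Big(\frac{m\log^2\lambda}\lambda\Big)\le m\le j.\qquad∎$$

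### 6.3 Proof of Proposition 8

We perform a triangular reduction, in the manner of Babai's nearest-plane algorithm [Ba]. List all pairs $(q,j)$ with $q\le\lambda^2$ and $b_q\le j<n_q$ **in nondecreasing order of $(j+1)q$**, breaking ties arbitrarily. This order is what keeps the norms small.

Start with $R=R_0$ from Lemma 9, and process the pairs in turn. When $(q,j)$ is reached, let $B$ be $Q$ times one factor $\Phi_r$ for each earlier pair $(r,j')$. Then $B=\prod_r\Phi_r^{\,c_r}$, where
$$c_q=j,\qquad c_r\le b_r+(j+1)\frac qr\quad(r\ne q).$$
The inequality holds because every earlier pair $(r,j')$ satisfies $(j'+1)r\le(j+1)q$.

Let $\zeta$ be a primitive $q$-th root of unity. The polynomial $B$ vanishes at $\zeta$ to order exactly $j$, so
$$\mathcal D^jB(\zeta)=j!\,\big(\zeta\Phi_q'(\zeta)\big)^j\prod_{r\ne q}\Phi_r(\zeta)^{c_r}\ne0.$$
Differentiating $z^q-1$ shows that $\Phi_q'(\zeta)$ divides $q$ in $\mathbb Z[\zeta]$. Hence $H_q(\Phi_q'(\zeta))\le q\le\lambda^2$. Also $j!\le d^j\le\lambda^{4j}$. By Lemma 11,
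$$H_q\big(\mathcal D^jB(\zeta)\big)\le\lambda^{6j}\exp\big((j+1)(\mu+12\log\lambda)\big)\le(\lambda^{18}N^{1-\varepsilon})^{j+1}.$$

Apply Lemma 10 with $y=\mathcal D^jR(\zeta)$ and $\gamma=\ell\,\mathcal D^jB(\zeta)$. Write the resulting $\omega$ as $W(\zeta)$ with $W\in\mathbb Z[z]$, and replace $R$ by $R-\ell BW$.

We have $\mathcal D^j(BW)(\zeta)=\mathcal D^jB(\zeta)\,W(\zeta)$ and $q^2\le\lambda^4$. The conjugates of $\mathcal D^jR(\zeta)$ are the values of $\mathcal D^jR$ at the primitive $q$-th roots of unity. So the new $R$ satisfies (8) for this $j$ at all of these roots.

The replacement preserves the conditions $Q\mid R$ and $R\equiv U\pmod\ell$. It also preserves the values treated earlier. Indeed, an earlier pair $(r,j')$ has $j'<c_r$, so $\mathcal D^{j'}(BW)$ vanishes at the roots of $\Phi_r$.

At the end, (8) holds for all listed pairs. For $j<b_q$, the left side of (8) is zero because $Q\mid R$. ∎

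## 7. Proofs of the theorems

**Proof of Theorem 3.** Put $\eta=\ell\lambda^{52}N^{-\varepsilon}$. By (1), we have $\ell\le N^{1/20}$ and
$$N^\varepsilon\ge\lambda^{80\log\ell}\,\ell^{\,20\log\lambda}\ge\lambda^{55}\ell^2.$$
So $\ell\eta\le\frac12$ and $\lambda^{52}N^{-\varepsilon}\le1$.

Take $R$ from Proposition 8. The right side of (8) equals
$$\ell\,(\lambda^{52}N^{-\varepsilon})^{j+1}(N\lambda^{-30})^{j+1}\le\eta\,(N\lambda^{-30})^{j+1}.$$
Lemma 7 therefore gives a real polynomial $f\equiv R\pmod G$ with $\deg f<N$ and $\|f\|_\infty\le\eta$. Define
$$F_1=\dots=F_{\ell-1}=\frac{U-f}\ell,\qquad F_\ell=\frac{U-f}\ell+f.$$

These polynomials sum to $U$. Their coefficients at exponents in $[N]$ lie between $(1-\ell\eta)/\ell\ge1/(2\ell)$ and $(1+\ell\eta)/\ell$. Modulo $G$, each is congruent to $(U-R)/\ell$ or to $(U-R)/\ell+R$, and both of these have integer coefficients.

So Proposition 6 applies. With probability at least $\exp(-\ell\lambda^{10})$, the random partition has $P_i\equiv F_i\pmod G$ for all $i$. In that event $P_\ell-P_i\equiv R\pmod G$ for all $i<\ell$. Since $(z-1)^m$ divides both $R$ and $G$, the partition has order $m$.

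Each individual partition has probability at most $\ell^{-N}\exp(\ell\eta N)$. So the number of partitions of order $m$ is at least
$$\ell^N\exp(-\ell\eta N-\ell\lambda^{10})\ge\ell^N\exp(-2\ell^2\lambda^{52}N^{1-\varepsilon}).\qquad∎$$

**Proof of Theorem 1.** The upper bound was proved in Section 2. For the lower bound, put $\lambda=\log N$, $\varepsilon=100\log\ell\log\lambda/\lambda$ and $\beta=\beta_\ell(N)$. If $C$ is large enough, the claim is trivial unless $N$ is large and $\varepsilon\le\frac14$, so assume both.

Suppose $\beta\le\lambda$. Since $\kappa(N)>1$, we have $\beta=\alpha_\ell(N)$. Also $\lambda<\frac34\log_2N$. So case (b) of Theorem 3 gives $m_\ell(N)\ge\beta$.

Suppose instead that $\beta>\lambda$. Apply case (a) to the largest integer $m<(1-\varepsilon)\beta$. This gives $m_\ell(N)\ge(1-\varepsilon-1/\lambda)\beta$, which suffices. ∎

## 8. Proof of Corollary 2

Part 2 follows from Theorem 1, since $\alpha_2(2^k)=2^k-1$ and $\kappa(2^k)=2/\log3$.

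For the other parts, let $\vartheta(x)=\sum_{p\le x}\log p$ and $\psi(x)=\log\operatorname{lcm}(1,\dots,\lfloor x\rfloor)$. Constants may now depend on $\ell$. Let $n$ be large, put $y=\log n$, and let $y/2\le x\le2y$. We claim that, for a suitable constant $c$,
$$\vartheta(x)>y\quad\Longrightarrow\quad M_\ell(n)\le\frac{xy}{\log x}, \tag{12}$$
$$\psi(x)\le y-c\log y\quad\Longrightarrow\quad M_\ell(n)\ge\frac{xy}{\log x}-O(y). \tag{13}$$
We use the fact that $(t-1)/\log t$ is increasing for $t>1$.

For (12), every $N\le n$ fails to be divisible by some prime $p\le x$. Hence $\kappa(N)\le x/\log x$, and the upper bound of Theorem 1 applies.

For (13), let $L=\ell^{\lceil3\log_2y\rceil}\exp(\psi(x))$. This is an integer, and it is at most $n$ if $c$ is large enough. Choose a multiple $N$ of $L$ in $(n/2,n]$. Then $\alpha_\ell(N)\ge y^3-1$, and every prime power $q\nmid N$ exceeds $x$. If $q$ is prime, then $\varphi(q)/\Lambda(q)=(q-1)/\log q$. Otherwise $\varphi(q)\ge q/2$ and $\Lambda(q)\le\frac12\log q$. In both cases the ratio is at least $(x-1)/\log x$. So $\kappa(N)\ge(x-1)/\log x$, and Theorem 1 gives (13).

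*Part 1.* By the prime number theorem, each of (12) and (13) applies with some $x\sim y$. So $M_\ell(n)\sim y^2/\log y$. For $n=N_\ell(m)$ we have $M_\ell(n-1)<m\le M_\ell(n)$, and hence $m\sim y^2/\log y$. This gives $\log m\sim2\log y$, and so $y^2\sim\frac12m\log m$.

*Part 3.* We may take $\delta<\frac14$. The Riemann hypothesis implies that $\vartheta(x)$ and $\psi(x)$ are both $x+O(\sqrt x\log^2x)$. Taking $x=y+y^{1/2+\delta}$ in (12) and $x=y-y^{1/2+\delta}$ in (13) gives the stated estimate.

Conversely, assume the estimate for every $\delta>0$. Given large $x$, take $n=\lceil\exp(\psi(x)+2c\log x)\rceil$, so that $y=\psi(x)+O(\log x)$. Then (13) gives
$$\frac x{\log x}\le\frac y{\log y}+O(y^{1/2+\delta}).$$
Therefore $\psi(x)-x\ge-O(x^{1/2+2\delta})$ for every $\delta>0$.

Let $\sigma_0$ be the supremum of the real parts of the zeros of the Riemann zeta function. Then $\psi(x)-x=\Omega_\pm(x^{\sigma_0-\delta})$ for every $\delta>0$ [MV, Theorem 15.2]. It follows that $\sigma_0=\frac12$. ∎
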